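\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{program}{Program $\mathcal P$}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calP}{\mathcal P}
\newcommand{\tvd}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}

\title{Learning Structured Distributions from Untrusted Batches\\
with One Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
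\maketitle

\begin{abstract}
Suppose that many users each report $k$ samples from a distribution near an
unknown $p$ on $\{1,\ldots,n\}$, and that an adversary controls an
$\epsilon$-fraction of the reports. Chen, Li, and Moitra \cite{CLM19} proved that
if $p$ is close to piecewise polynomial, then it can be learned efficiently from
a number of reports polylogarithmic in $n$, with an error that improves as $k$
grows. Their proof and the later ones rest on semidefinite programming, through
either the sum-of-squares hierarchy or an iterative filter.

We give a short elementary proof. The algorithm groups the domain into
intervals, solves one linear program whose variables are weights on \emph{pairs}
of batches, and outputs a histogram. The error analysis uses only the bounded
differences inequality and Cauchy--Schwarz. It recovers all the bounds of
\cite{CLM19}, and attains in polynomial time the error for which that paper
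needs quasipolynomial time.
\end{abstract}

\section{Introduction}

In the problem of \emph{learning from untrusted batches}, due to Qiao and
Valiant \cite{QV18}, a learner wants to estimate a distribution $p$ on $[n]$
from $N$ batches of $k$ samples each.
\begin{enumerate}
\item[(a)] A $1-\epsilon$ fraction of the batches are good. Each of these is
drawn i.i.d.\ from its own distribution, which lies within total variation
distance $\delta$ of $p$.
\item[(b)] The other batches are written by an adversary who has seen the good
ones.
\end{enumerate}
Qiao and Valiant showed that the best achievable error is
$\Theta(\delta+\epsilon/\sqrt k)$, but their algorithms take exponential time.
Chen, Li, and Moitra \cite{CLM19} approached this error with efficient
algorithms. Their main theorem concerns distributions that are $\eta$-close to a
piecewise polynomial with $s$ pieces of degree $d$. For each $t\ge4$, it gives
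error $O(\eta+\delta+\epsilon^{1-1/t}\sqrt{t/k})$ from a number of batches whose
dependence on $s,d,n$ is $(sd\log n)^{O(t)}$. The proof uses sum-of-squares
certificates of degree $O(t)$ and Haar wavelets. Later proofs
\cite{JO20,CLM20} use instead a filter that repeatedly solves a semidefinite
program. This paper asks: \emph{How much of this machinery does the theorem
need?}

\subsection{Our Results}

We show that one linear program is enough. Throughout, the target error is
\[
\alpha\triangleq\delta+\epsilon\sqrt{\frac{\log(e/\epsilon)}{k}}.
\]
We begin with arbitrary distributions.

\begin{thm}[Informal, see Theorem~\ref{thm:basic}]
By solving one linear program, one can learn any $p$ to total variation distance
$O(\alpha)$ from $O(kn^2/\epsilon^2)$ batches.
\end{thm}

The structured case follows by applying this result to a coarsening of the
domain.

\begin{thm}[Informal, see Theorem~\ref{thm:shape}]
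If $p$ is $\eta$-close to a piecewise polynomial with $s$ pieces of degree $d$,
then by solving one linear program, one can learn $p$ to total variation
distance $4\eta+O(\alpha)$ from
\[
O\left(\frac{k}{\epsilon^2}\cdot\frac{s^2(d+1)^2\log^2 n}{\alpha^2}\right)
\]
batches.
\end{thm}

This implies the main theorem of \cite{CLM19} for every $t$, including its
bounds on samples and running time (Corollary~\ref{cor:clm}). The error rate is
not new, and \cite{JO20,CLM20,JO21} reach it with fewer batches. Our
contribution is the simplicity of the algorithm and its proof.

\subsection{Our Techniques}

Apart from the original one, the proofs we know \cite{JO20,CLM20,JO21} have
three components. A semidefinite relaxation finds a direction in which the data
have excess variance. A filter discards batches that are extreme in that
direction, and a progress argument shows that repeating this does little harm.
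Finally, a piecewise polynomial is fitted with the algorithm of \cite{ADLS17}.

We use none of these components. Weighting pairs of batches makes the covariance
a linear function of the weights, so no iteration is needed. Asking that this
covariance match its predicted value in \emph{entrywise} $\ell_1$ norm controls
all directions at once, so no semidefinite constraint is needed. For the shape
constraint, a histogram is already accurate enough. To our knowledge, this is
the first polynomial time algorithm with error $O(\alpha)$ that avoids
semidefinite programming.

\subsection{Related Work}

The closest work is that of Jain and Orlitsky. In \cite{JO19} they obtained
error $O(\alpha)$ for arbitrary distributions in polynomial time, by filtering
with an approximation algorithm for the cut norm. We take from that paper the
idea of comparing the observed covariance with the multinomial covariance
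predicted by the mean. Our Condition~(III) is a variant of their bound on the
corruption score of the good batches. In \cite{JO20} they treated structured
distributions by cutting the domain into intervals of small empirical mass, and
we do the same. Chen, Li, and Moitra \cite{CLM20} combined filtering with Haar
wavelets, and \cite{JO21} obtained nearly optimal sample complexity. Recently,
Kamath, Majid, Moitra, Mouzakis, and Ullman \cite{KMMMU26} gave a single convex
program for arbitrary distributions. It is a degree-6 sum-of-squares relaxation,
analyzed with a symmetric form of Grothendieck's inequality.

Reweighting the data to fit a covariance, and then bounding the shift of the
mean by Cauchy--Schwarz, is the standard approach to robust mean estimation
\cite{DKKLMS16}; see \cite{KMZ22} for a version with a single sum-of-squares
program. Diakonikolas, Kane, Karmalkar, Pensia, and Pittas \cite{DKKPP22} used
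differences of pairs to eliminate an unknown mean inside a filter for list
decoding. Our constraints on the pair weights come from the linearization of
Sherali and Adams \cite{SA90}. Approximating monotone and multimodal
distributions by histograms goes back to Birg\'e \cite{Bir87}, and
Lemma~\ref{lem:flat} is a variant of the flattening arguments of Chan,
Diakonikolas, Servedio, and Sun \cite{CDSS13}.

\subsection{Organization}

Section~\ref{sec:overview} motivates the linear program, and
Section~\ref{sec:prelims} fixes notation and the model.
Section~\ref{sec:basic} treats arbitrary distributions, and
Section~\ref{sec:shape} treats structured ones. Appendix~\ref{app:time} gives a
finer bound on the running time, which is needed only to match the exponents
stated in \cite{CLM19}.

\section{High-Level Argument}\label{sec:overview}

This section is informal and takes $\delta=0$. Represent batch $i$ by its vector
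of frequencies $X_i$. A good $X_i$ has mean $p$ and covariance $\Gamma(p)/k$,
where $\Gamma(p)=\diag(p)-pp^\top$. We would like to select $m=(1-\epsilon)N$
batches that have this covariance, up to an error of about $\epsilon/k$ in every
direction $v\in\{\pm1\}^n$, and to output their mean. There are three obstacles.

\paragraph{The covariance to aim for is unknown.}
The mean $\bar X$ of \emph{all} the batches is only $O(\epsilon)$-close to $p$.
However, this already determines $\Gamma(p)/k$ to within $O(\epsilon/k)$. So we
can fix the target once and for all using $\bar X$.

\paragraph{There are exponentially many directions.}
Every matrix satisfies $|v^\top Mv|\le\sum_{a,b}|M_{ab}|$ for
$v\in\{\pm1\}^n$. With polynomially many batches, the good ones have the right
covariance even in this stronger norm, which a linear program can minimize.

\paragraph{Covariance is not linear in the selection.}
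If $w\in\{0,1\}^N$ indicates the selected batches, then twice their covariance is
$m^{-2}\sum_{i,j}w_iw_j(X_i-X_j)(X_i-X_j)^\top$. We replace $w_iw_j$ by a new
variable $W_{ij}$ and keep only the relations $0\le W_{ij}\le w_i$ and
$\sum_jW_{ij}=mw_i$. These force each selected batch to be paired mostly with
good batches. A corrupted batch that is far from $p$ is far from most of its
partners, so it cannot carry much weight without inflating the covariance.

\section{Technical Preliminaries}\label{sec:prelims}

\subsection{Notation}

Logarithms are natural, $y_+=\max(y,0)$, and $x^{\otimes2}=xx^\top$. For both
vectors and matrices, $\norm{\cdot}_1$ is the sum of the absolute values of the
entries, so $\norm{xy^\top}_1=\norm x_1\norm y_1$. We write $\Delta^n$ for the
set of distributions on $[n]$, and $x(I)=\sum_{a\in I}x(a)$. Recall that
$\tvd(x,y)=\frac12\norm{x-y}_1$.

Let $\Gamma(x)=\diag(x)-x^{\otimes2}$. From
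$x^{\otimes2}-y^{\otimes2}=(x-y)x^\top+y(x-y)^\top$ we get
\begin{equation}\label{eq:gamma}
\norm{\Gamma(x)}_1\le2
\quad\text{and}\quad
\norm{\Gamma(x)-\Gamma(y)}_1\le3\norm{x-y}_1
\qquad\text{for }x,y\in\Delta^n.
\end{equation}

We assume $0<\epsilon\le\epsilon_0$ for some fixed $\epsilon_0<1/2$, on which the
constants in $O(\cdot)$ may depend. Set
\[
\tau\triangleq\alpha/\epsilon,\qquad\rho\triangleq\epsilon\tau^2.
\]
Since $\delta\le\epsilon\tau$ and $1/k\le1/\sqrt k\le\tau$, we have
\begin{equation}\label{eq:small}
\delta^2,\ \ \delta/k,\ \ \epsilon/k\ \le\ \rho.
\end{equation}

\subsection{The Generative Model}

The model is that of \cite{CLM19}. Let $m=\lceil(1-\epsilon)N\rceil$.

\begin{defn}
Fix $m$ distributions, each within total variation distance $\delta$ of $p$, and
independently draw a \emph{good} batch of $k$ i.i.d.\ samples from each. An
adversary sees these batches, adds $N-m$ arbitrary \emph{corrupted} batches from
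$[n]^k$, and reorders the list. The result is an \emph{$\epsilon$-corrupted set
of $N$ $\delta$-diverse batches of size $k$ from $p$}.
\end{defn}

Let $X_i\in\Delta^n$ be the empirical distribution of batch $i$, and let
$G\subseteq[N]$ index the good batches. For $i\in G$, the vector $X_i$ comes from
some $p_i$ with $\norm{p_i-p}_1\le2\delta$, and has mean $p_i$ and covariance
$\Gamma(p_i)/k$. Write $\bar X=\frac1N\sum_{i\in[N]}X_i$ and
$\bar X_G=\frac1m\sum_{i\in G}X_i$.

\subsection{Concentration}

We use one probabilistic tool.

\begin{fact}[Bounded differences \cite{McD89}]\label{fact:mcd}
Let $F$ be a real function of $M$ independent random variables, and suppose that
changing any one of them changes $F$ by at most $c$. Then
$\Pr[F-\E F\ge\lambda]\le e^{-2\lambda^2/(Mc^2)}$ for all $\lambda>0$.
\end{fact}

\section{Learning Arbitrary Distributions}\label{sec:basic}

\begin{thm}\label{thm:basic}
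Let $\gamma\in(0,1)$ and $N\ge512\,k\epsilon^{-2}(n^2+\log(1/\gamma))$. With
probability at least $1-\gamma$ over the good batches, the following holds for
every choice of the corrupted batches: \textsc{LearnWithLP} outputs a
distribution $\hat p$ with $\norm{\hat p-p}_1=O(\alpha)$. The running time is
polynomial in $N$ and $n$.
\end{thm}

\subsection{An LP Relaxation}

For $W\in\R^{N\times N}$, define
\[
C(W)\triangleq\frac1{m^2}\sum_{i,j\in[N]}W_{ij}(X_i-X_j)^{\otimes2}.
\]

\begin{program}
Minimize $\norm{C(W)-\frac2k\Gamma(\bar X)}_1$ over $w\in\R^N$ and
$W\in\R^{N\times N}$, subject to
\begin{enumerate}[itemsep=0pt]
\item $0\le W_{ij}\le w_i\le1$ for all $i,j$;
\item $\sum_iw_i=m$;
\item $\sum_jW_{ij}=mw_i$ for all $i$.
\end{enumerate}
\end{program}

With one extra variable for each absolute value, this is a linear program of
size $\poly(N,n)$. It has the \emph{canonical solution} $(w^*,W^*)$, consisting
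of the indicators of $G$ and $G\times G$.

\begin{alg}[\textsc{LearnWithLP}]
Find an optimal solution $(w,W)$ of Program $\calP$, and output
$\hat p=\frac1m\sum_iw_iX_i$.
\end{alg}

\subsection{Deterministic Conditions}

The analysis needs three conditions. They involve only the good batches, and do
not depend on their order.
\begin{enumerate}[label=(\Roman*)]
\item $\norm{\bar X_G-p}_1\le2\delta+\epsilon/k$.
\item $\norm{C(W^*)-\frac2k\Gamma(p)}_1\le33\rho$.
\item $\frac1m\sum_{i\in G}\left(\ip{X_i-p,v}^2-4\tau^2\right)_+\le9\rho$ for
every $v\in\{\pm1\}^n$.
\end{enumerate}

\begin{lem}\label{lem:conc}
For $N$ as in Theorem~\ref{thm:basic}, Conditions (I)--(III) all hold with
probability at least $1-\gamma$.
\end{lem}

\begin{proof}
For $v\in\{\pm1\}^n$ and $S\in\{\pm1\}^{n\times n}$, consider the statistics
\[
\ip{\bar X_G,v},\qquad\ip{C(W^*),S},\qquad
\frac1m\sum_{i\in G}\left(\ip{X_i-p,v}^2-4\tau^2\right)_+.
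\]
There are at most $3\cdot2^{n^2}$ of them, and each is a function of the $mk$
independent good samples. Changing one sample moves one $X_i$ by at most $2/k$
in $\ell_1$. This moves each of $\ip{X_i-p,v}^2$ and $(X_i-X_j)^{\otimes2}$ by at
most $8/k$, and hence each statistic by at most $16/(mk)$. By
Fact~\ref{fact:mcd} and $m\ge N/2$, with probability at least
$1-3\cdot2^{n^2}e^{-m\epsilon^2/(128k)}\ge1-\gamma$, no statistic exceeds its
expectation by more than $\epsilon/k$. It remains to compute expectations.

For (I), maximizing over $v$ gives $\norm{\bar X_G-\E\bar X_G}_1\le\epsilon/k$,
and $\norm{\E\bar X_G-p}_1\le2\delta$.

For (II), maximizing over $S$ gives $\norm{C(W^*)-\E C(W^*)}_1\le\epsilon/k$. For
distinct $i,j\in G$,
\[
\E(X_i-X_j)^{\otimes2}
=\tfrac1k\Gamma(p_i)+\tfrac1k\Gamma(p_j)+(p_i-p_j)^{\otimes2},
\]
which by \eqref{eq:gamma} is within $12\delta/k+16\delta^2$ of
$\frac2k\Gamma(p)$. The terms with $i=j$ vanish, so they are within $4/k$ of
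$\frac2k\Gamma(p)$, and they make up a fraction $1/m\le\epsilon$ of all terms.
The total error is at most $12\delta/k+16\delta^2+5\epsilon/k\le33\rho$, by
\eqref{eq:small}.

For (III), let $\xi=\ip{X_i-p_i,v}$. This is a centered average of $k$
independent signs, so Fact~\ref{fact:mcd} gives $\Pr[\xi^2>u]\le2e^{-ku/2}$. Put
$u_0=\frac2k\log(1/\epsilon)$. Since $\ip{X_i-p,v}^2\le2\xi^2+8\delta^2$ and
$4\tau^2\ge2u_0+8\delta^2$,
\[
\E\left(\ip{X_i-p,v}^2-4\tau^2\right)_+
\le2\,\E(\xi^2-u_0)_+
\le4\int_{u_0}^\infty e^{-ku/2}\,du=\frac{8\epsilon}k.
\]
Adding the deviation gives $9\epsilon/k\le9\rho$.
\end{proof}

\subsection{Identifiability}

\begin{lem}\label{lem:id}
Under Conditions (I)--(III), every optimal solution $(w,W)$ of Program $\calP$
satisfies $\norm{\frac1m\sum_iw_iX_i-p}_1=O(\alpha)$.
\end{lem}

\begin{proof}
\emph{Step 1: the optimum has nearly the canonical covariance.}
We have $\norm{\bar X-\bar X_G}_1\le2\epsilon$, so (I) gives
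\begin{equation}\label{eq:naive}
\norm{\bar X-p}_1\le3\epsilon+2\delta.
\end{equation}
By \eqref{eq:gamma} and \eqref{eq:small}, it follows that
$\frac2k\norm{\Gamma(\bar X)-\Gamma(p)}_1=O(\rho)$. By (II), the canonical
solution therefore has objective value $O(\rho)$. So does the optimum, and hence
\begin{equation}\label{eq:close}
\norm{C(W)-C(W^*)}_1=O(\rho).
\end{equation}

For the rest of the proof, fix $v\in\{\pm1\}^n$ and put $x_i=\ip{X_i-p,v}$ and
$y_i=(x_i^2-4\tau^2)_+$. By definition and by (III),
\begin{equation}\label{eq:tail}
x_i^2\le4\tau^2+y_i,\qquad\sum_{i\in G}y_i\le9\rho N.
\end{equation}

\emph{Step 2: corrupted batches are close to their good partners.}
By \eqref{eq:close}, we have $v^\top(C(W)-C(W^*))v\le O(\rho)$, that is,
$\sum_{i,j}(W_{ij}-W^*_{ij})(x_i-x_j)^2\le O(\rho N^2)$. Move the terms in
$G\times G$ to the right and drop the nonnegative terms with $j\notin G$:
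\[
\sum_{i\notin G,\,j\in G}W_{ij}(x_i-x_j)^2
\le\sum_{i,j\in G}(1-W_{ij})(x_i-x_j)^2+O(\rho N^2).
\]
The entries of $W$ lie in $[0,1]$ and sum to $m^2$. Thus
$\sum_{i,j\in G}(1-W_{ij})$ equals the weight outside $G\times G$, which is at
most $N^2-m^2\le2\epsilon N^2$. By \eqref{eq:tail},
$(x_i-x_j)^2\le16\tau^2+2y_i+2y_j$. Therefore
\begin{equation}\label{eq:cross}
\sum_{i\notin G,\,j\in G}W_{ij}(x_i-x_j)^2
\le32\epsilon\tau^2N^2+4N\sum_{i\in G}y_i+O(\rho N^2)=O(\rho N^2).
\end{equation}

\emph{Step 3: corrupted batches have small weighted second moment.}
Constraints 1 and 3 give, for every $i$,
\[
\sum_{j\in G}W_{ij}\ge mw_i-(N-m)w_i\ge(1-2\epsilon)Nw_i.
\]
Multiply by $x_i^2$, sum over $i\notin G$, and use
$x_i^2\le2(x_i-x_j)^2+2x_j^2$:
\begin{equation}\label{eq:bad}
(1-2\epsilon)N\sum_{i\notin G}w_ix_i^2
\le2\sum_{i\notin G,\,j\in G}W_{ij}(x_i-x_j)^2+2\epsilon N\sum_{j\in G}x_j^2
=O(\rho N^2).
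\end{equation}
The last step uses \eqref{eq:cross} and the bound $\sum_{j\in G}x_j^2=O(\tau^2N)$
from \eqref{eq:tail}.

\emph{Step 4: Cauchy--Schwarz.}
By Constraint 2, $\sum_{i\in G}(1-w_i)=\sum_{i\notin G}w_i\le\epsilon N$. So
\eqref{eq:tail} gives $\sum_{i\in G}(1-w_i)x_i^2\le13\rho N$. Together with
\eqref{eq:bad}, this yields
\[
\Big(\sum_i(w_i-w_i^*)x_i\Big)^2
\le\sum_i|w_i-w_i^*|\cdot\sum_i|w_i-w_i^*|\,x_i^2
\le2\epsilon N\cdot O(\rho N)=O(\alpha^2N^2).
\]
The sum on the left equals $m\ip{\hat p-\bar X_G,v}$, where
$\hat p=\frac1m\sum_iw_iX_i$. Maximizing over $v$ gives
$\norm{\hat p-\bar X_G}_1=O(\alpha)$, and (I) gives
$\norm{\bar X_G-p}_1\le3\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
The output is a convex combination of the $X_i$, so it is a distribution. The
error bound follows from Lemmas~\ref{lem:conc} and~\ref{lem:id}.
\end{proof}

\section{Fewer Batches Under Shape Constraints}\label{sec:shape}

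\begin{defn}
A distribution $p$ is \emph{$(\eta,s)$-piecewise degree-$d$} if
$\tvd(p,q)\le\eta$ for some $q\in\Delta^n$ that agrees with a polynomial of
degree at most $d$ on each part of a partition of $[n]$ into $s$ intervals.
\end{defn}

A polynomial of degree at most $d$ has at most $d+1$ monotone pieces. So for
$K\triangleq s(d+1)$, such a $q$ is \emph{$K$-piecewise monotone}, meaning that
it is monotone on each part of a partition of $[n]$ into at most $K$ intervals.
This is the only property of $q$ that we use. We may assume $n\ge2$ and
$\alpha<1$, since otherwise any output is accurate enough. Set
\[
L\triangleq\left\lceil\frac{3K\log n}{\alpha}\right\rceil\ \ge\ \max(3,\log n).
\]

\begin{thm}\label{thm:shape}
Let $p$ be $(\eta,s)$-piecewise degree-$d$, let $\gamma\in(0,1)$, and let
\[
N\ge1024\,k\epsilon^{-2}\left(\min(n,L)^2+\log(1/\gamma)\right).
\]
Given an $\epsilon$-corrupted set of $N$ $\delta$-diverse batches of size $k$
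from $p$, \textsc{HistogramLearn} runs in time polynomial in $N$ and $n$, and
with probability at least $1-\gamma$ outputs a distribution $h$ with
$\tvd(h,p)\le4\eta+O(\alpha)$.
\end{thm}

\subsection{Histogram Approximation}

\begin{lem}\label{lem:flat}
Let $q\in\Delta^n$ be $K$-piecewise monotone, and let $\calI$ be a partition of
$[n]$ into intervals. Suppose that $h\in\Delta^n$ is constant on each
$I\in\calI$, and that $h(I)\le\beta$ whenever $|I|>1$. Then
\[
\norm{h-q}_1\le3\sum_{I\in\calI}|h(I)-q(I)|+12\beta K\log n+\frac2n.
\]
\end{lem}

\begin{proof}
Let $f(a)=q(a)+n^{-2}$ and $\theta_I=1-\min_If/\max_If$. The values of $\log f$
lie in an interval of length $\log(1+n^2)\le3\log n$. The function $\log f$ has
at most $K$ monotone pieces, with fewer than $K$ jumps between them. Hence
\[
\sum_{I\in\calI}\theta_I
\le\sum_{I\in\calI}\log\frac{\max_If}{\min_If}
\le\sum_{a<n}|\log f(a+1)-\log f(a)|\le6K\log n.
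\]
Fix $I\in\calI$ and put $e_I=|h(I)-q(I)|$. On $I$, the constant $h$ differs from
the average of $q$ by $e_I/|I|$. Comparing both $f$ and its average with
$\min_If$,
\[
\sum_{a\in I}|h(a)-q(a)|
\le e_I+\sum_{a\in I}\Big|f(a)-\frac{f(I)}{|I|}\Big|
\le e_I+2\sum_{a\in I}\big(f(a)-\min\nolimits_If\big)
\le e_I+2\theta_If(I).
\]
If $|I|=1$ then $\theta_I=0$, and otherwise $f(I)\le\beta+e_I+|I|/n^2$. In both
cases, $\theta_If(I)\le\beta\theta_I+e_I+|I|/n^2$. Summing over $I$ proves the
lemma.
\end{proof}

\subsection{Reduction to a Small Domain}

\begin{alg}[\textsc{HistogramLearn}]
If $L\ge n$, run \textsc{LearnWithLP}. Otherwise:
\begin{enumerate}[itemsep=0pt]
\item Cut $[n]$ from left to right into a partition $\calI$. At each step, take
the longest interval $I$ with $\bar X(I)\le3/L$, or a single point if there is no
such interval.
\item Replace each sample by the interval that contains it, and run
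\textsc{LearnWithLP} on the domain $\calI$ to obtain $\hat p$.
\item Output the distribution $h$ that spreads the mass $\hat p(I)$ uniformly
over each $I\in\calI$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
If $L\ge n$, apply Theorem~\ref{thm:basic}. So assume $L<n$, which implies
$1/n<\alpha$. Any two consecutive intervals of $\calI$ have total $\bar X$-mass
greater than $3/L$, so $|\calI|\le2L/3+1\le L$.

Merging points of the domain does not increase total variation distance. So for
any \emph{fixed} partition into at most $L$ intervals, the merged good batches
are $\delta$-diverse batches from the merged version of $p$. There are at most
$n^L\le e^{L^2}$ such partitions. Apply Theorem~\ref{thm:basic} to each of them,
with failure probability $\gamma e^{-L^2}$. With probability at least $1-\gamma$,
its conclusion holds for all of them, and in particular for $\calI$:
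\[
\sum_{I\in\calI}|h(I)-p(I)|=O(\alpha).
\]
Since $w_i\le1$ and $m\ge N/2$, we also have $h(I)\le2\bar X(I)\le6/L$ whenever
$|I|>1$. Let $q$ be $K$-piecewise monotone with $\norm{p-q}_1\le2\eta$.
Lemma~\ref{lem:flat} with $\beta=6/L\le2\alpha/(K\log n)$ gives
\[
\norm{h-q}_1\le3\,(O(\alpha)+2\eta)+24\alpha+2\alpha.
\]
Hence $\norm{h-p}_1\le8\eta+O(\alpha)$.
\end{proof}

\subsection{Recovering the Original Bounds}

We now deduce Theorem~5.1 of \cite{CLM19}. Its sample bound tends to zero as
$t\to\infty$, so some restriction on $t$ is implicit. That paper treats $t$ as
fixed in its introduction and uses $t\le k$ in its moment bounds; we cover both
readings. We write $K=s(d+1)$ in place of $sd$ so as to allow $d=0$.

\begin{cor}\label{cor:clm}
Let $t\ge4$ be an integer that is either fixed or at most $k$, let
$0<\delta\le1$, and let $p$ be $(\eta,s)$-piecewise degree-$d$. Then $p$ can be
learned to total variation distance $O(\eta+\delta+\epsilon^{1-1/t}\sqrt{t/k})$,
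with probability $1-1/\poly(n)$, using at most
\[
\delta^{-2}\epsilon^{-2}(K\log n)^{O(t)}\cdot\frac{k^t}{t^{t-1}}
\ \text{ batches}\qquad\text{and}\qquad
\delta^{-t}\epsilon^{-t}(Kn)^{O(t)}\cdot\frac{k^{t^2}}{t^{t(t-1)}}
\ \text{ time}.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:shape} with $\gamma=1/\poly(n)$ and the smallest
admissible $N$. For the error,
\[
\log(e/\epsilon)=1+\tfrac t2\log(\epsilon^{-2/t})
\le1+\tfrac t2(\epsilon^{-2/t}-1)\le t\epsilon^{-2/t},
\]
so $\alpha\le\delta+\epsilon^{1-1/t}\sqrt{t/k}$.

For the number of batches, $\alpha\ge\delta$ gives
$N=O(\delta^{-2}\epsilon^{-2}K^2\log^2n\cdot k)$. This suffices because
$k^t/t^{t-1}=k(k/t)^{t-1}=\Omega(k)$ under either assumption on $t$.

For the time, note that $N=O(kn^2/\epsilon^2)$. By Lemma~\ref{lem:time}, the
algorithm takes time $k^2\epsilon^{-4}\poly(n,\log(k/\epsilon))$, whereas we are
allowed $\Omega(\delta^{-4}\epsilon^{-4}k^4)\cdot n^{O(t)}$. If
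$\delta\le\epsilon$, the factor $\delta^{-4}k^2$ absorbs the logarithms. If
$\delta>\epsilon$, then by \eqref{eq:naive} the plain mean of the batches has
error at most $5\alpha$. We then use it as $\hat p$ in place of solving the
program. The proof of Theorem~\ref{thm:shape} is unchanged, and the time drops to
$k^2\epsilon^{-2}\poly(n,\log(k/\epsilon))$.
\end{proof}

\appendix

\section{Solving the Linear Program}\label{app:time}

Any polynomial time LP solver suffices for Theorems~\ref{thm:basic}
and~\ref{thm:shape}. For the exponents in Corollary~\ref{cor:clm}, we use the
ellipsoid method in the following standard form.

\begin{fact}[{\cite[Theorem~6.4.9 and Lemma~6.5.15]{GLS88}}]\label{fact:gls}
Consider a linear program with finite optimum in $D$ variables, whose objective
and constraints each have bit length at most $b$, given by a separation oracle
that returns violated constraints. With $\poly(D,b)$ time and oracle calls, one
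can find an optimal dual solution supported on constraints returned by the
oracle.
\end{fact}

\begin{lem}\label{lem:time}
Program $\calP$ can be solved in time $N^2\poly(n,\log(Nk))$.
\end{lem}

\begin{proof}
Put $M_W=C(W)-\frac2k\Gamma(\bar X)$. For any matrix $S$, we can minimize
$\ip{S,M_W}$ over feasible $(w,W)$ by sorting. Indeed, give the pair $(i,j)$ the
cost $\ip{S,(X_i-X_j)^{\otimes2}}$, and let $c_i$ be the sum of the $m$ smallest
costs in row $i$. For fixed $w$, the least total cost is $\sum_iw_ic_i$. So it is
optimal to take the $m$ rows with smallest $c_i$, and the $m$ cheapest entries in
each of them. This is a feasible point with entries in $\{0,1\}$.

We therefore have a separation oracle for the following program in the $n^2+1$
variables $(S,u)$:
\[
\text{maximize }u\quad\text{subject to}\quad|S_{ab}|\le1\ \text{for all }a,b,
\qquad u\le\ip{S,M_W}\ \text{for all feasible $0/1$ points }(w,W).
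\]
Its constraints have bit length $\poly(n,\log(Nk))$, and each oracle call takes
time $N^2\poly(n,\log(Nk))$. By the first paragraph, its value $u^*$ is at most
$\norm{M_W}_1$ for every feasible $(w,W)$. Its dual minimizes $\norm{M_W}_1$ over
convex combinations of feasible $0/1$ points. By Fact~\ref{fact:gls}, we can find
such a combination with $\norm{M_W}_1=u^*$ in the stated time, and it is optimal
for Program $\calP$.
\end{proof}

\end{document}
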